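# The boundary symmetry of the open XXZ chain from two quadratic relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doikou showed that the double-row monodromy matrix of the open XXZ chain satisfies linear exchange relations with two non-local charges. For three choices of left boundary, these make one charge, or the sum of the two, commute with the transfer matrix. We reprove this in full generality by multiplying a few 2×2 matrices. The proof uses no R-matrix, Yang–Baxter equation, reflection equation or quantum-group intertwining property. The key point is that Doikou's intertwiner has the form $Y-Y^{-1}$, where $Y$ is the normalised leading coefficient of the monodromy matrix, and that $Y$ is conjugate to a product of two matrices which each satisfy a quadratic equation.

## 1. The theorem

Let $q=e^{i\mu}$ with $\delta:=q-q^{-1}\neq0$. Roots of unity are allowed. Let $u=e^{\lambda}$, and let $x_1,x_2\in\mathbb C$ be arbitrary. The algebra $U_q(sl_2)$ has generators $k^{\pm1},e,f$ and relations
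$$
ke=q\,ek,\qquad fk=q\,kf,\qquad \delta\,[e,f]=k^2-k^{-2}. \tag{1}
$$
We work with 2×2 matrices over $U_q(sl_2)^{\otimes N}$, with no choice of representation. An algebra element $z$ is identified with the matrix $\mathrm{diag}(z,z)$. The generators at site $n$ are $k_n,e_n,f_n$.

Put $a=q^{1/2}uk-q^{-1/2}u^{-1}k^{-1}$ and $d=q^{1/2}uk^{-1}-q^{-1/2}u^{-1}k$. The Lax matrices and the boundary matrix are
$$
L=\begin{pmatrix}a&u\delta f\\ u^{-1}\delta e&d\end{pmatrix},\quad
\hat L=\begin{pmatrix}a&u^{-1}\delta f\\ u\delta e&d\end{pmatrix},\quad
K=\begin{pmatrix}\delta(u^2x_1+x_2)&u^2-u^{-2}\\ u^2-u^{-2}&\delta(u^{-2}x_1+x_2)\end{pmatrix}.
$$
These are twice the matrices of [1], where $\delta x_1=e^{i\mu\xi}/\kappa$ and $\delta x_2=-e^{-i\mu\xi}/\kappa$. Writing $L_n,\hat L_n$ for the copies at site $n$, Sklyanin's double-row monodromy matrix [2] is given by
$$
T_0=K,\qquad T_n=L_nT_{n-1}\hat L_n,\qquad T:=T_N=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
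$$
Define
$$
\begin{aligned}
W_0&=x_1,& W_n&=W_{n-1}k_n^{2}+q^{-1/2}k_ne_n+q^{1/2}k_nf_n,\\
\overline W_0&=x_2,& \overline W_n&=\overline W_{n-1}k_n^{-2}+q^{-1/2}k_n^{-1}f_n+q^{1/2}k_n^{-1}e_n,
\end{aligned}\tag{2}
$$
and write $W=W_N$, $\overline W=\overline W_N$. The **boundary non-local charges** are
$$
Q_1=W-x_1,\qquad Q_2=\overline W-x_2 .
$$
The recursions (2) are the coproduct formulas of [1] written out. As in the Lax matrices of [1], the affine generators act on each site as $(k^{-1},f,e)$. Finally, put $[X,Y]_p=pXY-p^{-1}YX$.

**Theorem (Doikou [1, §4]).** *The following hold for every $N$.*

**(a) Intertwining relations.**
$$
\begin{pmatrix}qW&1\\1&q^{-1}W\end{pmatrix}T=T\begin{pmatrix}qW&1\\1&q^{-1}W\end{pmatrix}, \tag{3}
$$
$$
\begin{pmatrix}q^{-1}\overline W&u^2\\u^{-2}&q\overline W\end{pmatrix}T=T\begin{pmatrix}q^{-1}\overline W&u^{-2}\\u^{2}&q\overline W\end{pmatrix}. \tag{4}
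$$
*Entry by entry, (3) and (4) are respectively the left and right columns of the exchange relations*
$$
\begin{aligned}
{}[W,A]&=q^{-1}(B-C),& [\overline W,D]&=-q^{-1}u^{-2}(B-C),\\
[W,D]&=-q(B-C),& [\overline W,A]&=qu^2(B-C),\\
[W,B]_q&=A-D,& [\overline W,C]_q&=u^2D-u^{-2}A,\\
[W,C]_{q^{-1}}&=D-A,& [\overline W,B]_{q^{-1}}&=u^{-2}A-u^2D.
\end{aligned}\tag{5}
$$

**(b) Symmetry.** *The transfer matrices for the three left boundaries of [1],*
$$
t_{\rm I}=qA+q^{-1}D,\qquad t_{\rm II}=q^{-1}u^{-2}A+qu^2D,\qquad t_{\rm III}=u^{-1}A+uD,
$$
*satisfy*
$$
[t_{\rm I},Q_1]=[t_{\rm II},Q_2]=[t_{\rm III},Q_1+Q_2]=0 .
$$

In the notation of [1], the matrices multiplying $T$ in (3) and (4) are $(\rho_{\pm\lambda}\otimes\mathrm{id}^{\otimes N})\Delta'^{(N+1)}(\mathcal Q_i)+x_i$ for $i=1,2$. Substituting $W=Q_1+x_1$ and $\overline W=Q_2+x_2$ in (5) gives the exchange relations as printed there.

## 2. Earlier proofs and what is new

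The charges originate in boundary field theory, in work of Mezincescu and Nepomechie [3] and of Delius and MacKay [4]. The proofs of the theorem that I know follow three routes.

1. **Intertwiners.** Doikou [1] starts from the Kulish–Reshetikhin–Jimbo relations [5], which say that $L$ and $\hat L$ intertwine the coproduct of $U_q(\widehat{sl_2})$ with its opposite. She combines these with an intertwining property of $K$ in the evaluation representation and with the coideal property of the charges.

2. **The reflection equation.** Baseilhac and Koizumi [6, §2.2] obtain (a) by sending one spectral parameter to infinity in the reflection equation for $T$. This rests on the RLL relation, the reflection equation for $K$, and Sklyanin's dressing theorem. Doikou [7, §4] obtains case I of (b) from the same inputs and crossing unitarity, by following Sklyanin's proof that transfer matrices commute.

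3. **The $q$-Onsager algebra.** Baseilhac, Gainutdinov and Lemarthe [8, §6] derive the symmetries from the alternating central extension of the $q$-Onsager algebra and its spin-chain representations, assuming that $q$ is not a root of unity. They also treat higher auxiliary spin, which is not part of the theorem above.

**What is new** is the proof in §3. Each route above imports a structural theorem about $L$ or $T$, of which the exchange relations are a consequence. The present proof imports nothing and never introduces a second auxiliary space or a second spectral parameter. Its core is three short computations with 2×2 matrices independent of $u$, namely (8), (9) and (11), together with the one-line identity (12). The second charge follows by a substitution, so the affine algebra is not needed either.

Several ingredients are known:

- The splitting of a Lax matrix into triangular parts is standard [5, 9].
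- The form of $K$ used in the base case comes from the Hecke-algebra approach of Levy and Martin [10].
- Identity (12) is a sign variant of a familiar fact about rank-one double affine Hecke algebras: if $X+X^{-1}$ and $Y+Y^{-1}$ are central, then $XY+(XY)^{-1}$ commutes with $X$ and $Y$ (see Ito and Terwilliger [11]).

I have not found this last fact used to prove Doikou's theorem. Everything we need is verified below.

## 3. Proof of the theorem

For an invertible matrix $Y$, write $\langle Y\rangle=Y-Y^{-1}$.

### 3.1 Two matrices with quadratic relations

The first matrix is built from the charge:
$$
J_n=\begin{pmatrix}\delta W_n&1\\1&0\end{pmatrix},\qquad
J_n^{-1}=\begin{pmatrix}0&1\\1&-\delta W_n\end{pmatrix}=J_n-\delta W_n. \tag{6}
$$
Then
$$
\langle qJ_n\rangle=\delta\begin{pmatrix}qW_n&1\\1&q^{-1}W_n\end{pmatrix},
$$
so (3) says that $T_N$ commutes with $\langle qJ_N\rangle$.

The second matrix is built from a single site. Let
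$$
P=\begin{pmatrix}q^{1/2}k&\delta f\\0&q^{1/2}k^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}q^{1/2}k&0\\ \delta e&q^{1/2}k^{-1}\end{pmatrix},\qquad \Omega=SP.
$$
By the first two relations in (1),
$$
P^{-1}=\begin{pmatrix}q^{-1/2}k^{-1}&-\delta f\\0&q^{-1/2}k\end{pmatrix},\qquad
S^{-1}=\begin{pmatrix}q^{-1/2}k^{-1}&0\\ -\delta e&q^{-1/2}k\end{pmatrix}.
$$
Hence
$$
\begin{aligned}
L&=uP-u^{-1}S^{-1}=S^{-1}(u\Omega-u^{-1}),\\
\hat L&=uS-u^{-1}P^{-1}=(u-u^{-1}\Omega^{-1})S.
\end{aligned}\tag{7}
$$
Multiplying out gives
$$
\Omega=\begin{pmatrix}qk^2&q^{1/2}\delta kf\\ q^{1/2}\delta ek&qk^{-2}+\delta^2ef\end{pmatrix},\qquad
\Omega^{-1}=\begin{pmatrix}q^{-1}k^{-2}+\delta^2fe&-q^{-1/2}\delta fk\\ -q^{-1/2}\delta ke&q^{-1}k^2\end{pmatrix}.
$$
The three relations (1) say exactly that the sum of these two matrices has zero off-diagonal entries and equal diagonal entries. Call the common diagonal entry $c$; it is the Casimir element. With $b=\Omega_{12}$ and $b'=\Omega_{21}$, we have
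$$
\Omega=\begin{pmatrix}qk^2&b\\ b'&c-q^{-1}k^2\end{pmatrix},\qquad \Omega^{-1}=c-\Omega. \tag{8}
$$

### 3.2 Proof of (3)

We show by induction that $T_n$ commutes with $\langle qJ_n\rangle$. For $n=0$ this is clear, because $K=\langle u^2J_0\rangle+\delta x_2$ is a Laurent polynomial in $J_0$.

Let $n\ge1$. Write $J=J_{n-1}$ and $w=\delta W_{n-1}$, and take $k,e,f,b,b',c,P,S,\Omega$ at site $n$. Elements at site $n$ commute with $w$ and with the entries of $T_{n-1}$. By (2) and $fk=qkf$,
$$
PJS=\begin{pmatrix}qwk^2+q^{1/2}\delta(ke+fk)&q\\ q&0\end{pmatrix}=qJ_n. \tag{9}
$$
Thus $qJ_n=S^{-1}(\Omega J)S$. Together with (7), this gives
$$
\langle qJ_n\rangle=S^{-1}\langle\Omega J\rangle S,\qquad
T_n=S^{-1}(u\Omega-u^{-1})\,T_{n-1}\,(u-u^{-1}\Omega^{-1})S. \tag{10}
$$
It therefore suffices to show that $\langle\Omega J\rangle$ commutes with $T_{n-1}$ and with $\Omega$.

*It commutes with $T_{n-1}$.* By (6) and (8),
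$$
\langle\Omega J\rangle=\Omega J-J^{-1}\Omega^{-1}
=\begin{pmatrix}qk^2w+b+b'&\delta k^2\\ \delta k^2&q^{-1}k^2w+b+b'\end{pmatrix}
=k^2\langle qJ\rangle+b+b'. \tag{11}
$$
Here $\langle qJ\rangle$ commutes with $T_{n-1}$ by induction, and $k,b,b'$ do so because they lie at site $n$.

*It commutes with $\Omega$.* We have $J^{-1}=J-w$ and $\Omega^{-1}=c-\Omega$. Since they lie at different sites, $w$ commutes with $\Omega$ and $c$, and $c$ commutes with $J$. Expanding either bracket gives
$$
\langle\Omega J\rangle=\Omega J+J\Omega-cJ-w\Omega+cw=\langle J\Omega\rangle. \tag{12}
$$
But $\langle J\Omega\rangle=\Omega^{-1}\langle\Omega J\rangle\Omega$, so $\langle\Omega J\rangle$ commutes with $\Omega$. This proves (3).

### 3.3 Proof of (4)

The substitution $(k,e,f)\mapsto(k^{-1},f,e)$ preserves (1). Let a bar denote this substitution at every site, together with the exchange $x_1\leftrightarrow x_2$. This agrees with the notation $\overline W$ in (2).

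Let $G=\begin{pmatrix}0&u\\u^{-1}&0\end{pmatrix}$, so that $G^2=1$. The definitions give
$$
\overline L=GLG,\qquad \overline K=GKG^t,\qquad \overline{\hat L}=G^t\hat LG^t,
$$
and hence
$$
\overline T=GTG^t=\begin{pmatrix}u^2D&C\\ B&u^{-2}A\end{pmatrix}. \tag{13}
$$
The left column of (5) has been proved for all $x_1,x_2$. Applying the bar turns it into the right column, which is (4).

### 3.4 Proof of (b)

For scalars $\alpha,\beta$ and $t=\alpha A+\beta D$, the first two rows of (5) give
$$
[t,Q_1]=(q\beta-q^{-1}\alpha)(B-C),\qquad [t,Q_2]=(q^{-1}u^{-2}\beta-qu^2\alpha)(B-C).
$$
In the three cases, the coefficients of $B-C$ are as follows.

| $t$ | in $[t,Q_1]$ | in $[t,Q_2]$ |
|---|---|---|
| $t_{\rm I}$ | $0$ | $-2\sinh 2(\lambda+i\mu)$ |
| $t_{\rm II}$ | $2\sinh 2(\lambda+i\mu)$ | $0$ |
| $t_{\rm III}$ | $2\sinh(\lambda+i\mu)$ | $-2\sinh(\lambda+i\mu)$ |

This proves (b) and completes the proof of the theorem. ∎

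In [1] the two entries of the last row are printed with the opposite signs. Their sum is zero either way.

## 4. The remaining statements of [1]

Doikou also recovers the charges from the asymptotics of $T$, and shows that $Q_1$ commutes with the blob algebra. We include proofs for completeness. Neither statement was used above.

### 4.1 The charges as asymptotic coefficients

As $u\to\infty$, the matrices $u^{-1}L$, $u^{-2}K$ and $u^{-1}\hat L$ equal $P$, $J_0$ and $S$ up to $O(u^{-2})$. So (9) gives
$$
T=q^Nu^{2N+2}\left[\begin{pmatrix}\delta W&1\\1&0\end{pmatrix}+O(u^{-2})\right].
$$
Applying the bar and using (13), we get $u^2D=q^Nu^{2N+2}\big(\delta\overline W+O(u^{-2})\big)$. The monodromy matrix in the principal gradation, $\mathrm{diag}(1,u)\,T\,\mathrm{diag}(1,u)$, is therefore
$$
q^Nu^{2N+3}\left[\begin{pmatrix}0&1\\1&0\end{pmatrix}+\frac{\delta}{u}\begin{pmatrix}Q_1+x_1&0\\0&Q_2+x_2\end{pmatrix}+O(u^{-2})\right].
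$$
These are the two expansions of [1, §3].

### 4.2 The blob algebra and the Hamiltonian

Represent each site on $\mathbb C^2$, with basis $v_1,v_2$, by $k=q^{\sigma^z/2}$, $e=\sigma^+$, $f=\sigma^-$. Then (2) becomes
$$
W_n=W_{n-1}q^{\sigma_n^z}+\sigma_n^x. \tag{14}
$$
Let $y=e^{im\mu}$ and $s=q^{1/2}v_1\otimes v_2-q^{-1/2}v_2\otimes v_1$. The blob generators of [1] are
$$
U_0=\begin{pmatrix}-y&1\\1&-y^{-1}\end{pmatrix}\ \text{at site }1,\qquad
U_l=-ss^t\ \text{at sites }l,\,l+1\quad(1\le l<N).
$$
The boundary parameters are identified there by $\delta x_1=y^{-1}-y$.

**Proposition ([1]).** *The charge $Q_1$ commutes with $U_0,\dots,U_{N-1}$. It therefore commutes with the Hamiltonian of case I, which is a linear combination of these operators and the identity.*

*Proof.* By (14), an operator on the first $n$ sites that commutes with $W_n$ also commutes with $W_N$.

The relation $\delta x_1=y^{-1}-y$ makes $W_1-U_0=\mathrm{diag}(qx_1+y,\;q^{-1}x_1+y^{-1})$ a scalar. So $U_0$ commutes with $W_1$.

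For $l\ge1$ we have $W_{l+1}=W_{l-1}X+Y$, where
$$
X=q^{\sigma^z}\otimes q^{\sigma^z},\qquad Y=\sigma^x\otimes q^{\sigma^z}+1\otimes\sigma^x
$$
act at sites $l,l+1$. Both matrices are symmetric, and $Xs=s$, $Ys=0$. Hence both commute with $ss^t$, and so $U_l$ commutes with $W_{l+1}$. ∎

The case $l\ge1$ is an instance of the quantum-group invariance of the Temperley–Lieb generators [12].

## References

1. A. Doikou, *Boundary non-local charges from the open spin chain*, J. Stat. Mech. (2005) P12005; arXiv:math-ph/0402067.
2. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
3. L. Mezincescu and R. I. Nepomechie, *Fractional-spin integrals of motion for the boundary sine-Gordon model at the free fermion point*, Int. J. Mod. Phys. A 13 (1998) 2747.
4. G. W. Delius and N. J. MacKay, *Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line*, Commun. Math. Phys. 233 (2003) 173.
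5. P. P. Kulish and N. Yu. Reshetikhin, J. Sov. Math. 23 (1983) 2435; M. Jimbo, Lett. Math. Phys. 10 (1985) 63 and 11 (1986) 247.
6. P. Baseilhac and K. Koizumi, *A deformed analogue of Onsager's symmetry in the XXZ open spin chain*, arXiv:hep-th/0507053.
7. A. Doikou, *Asymmetric twin representation: the transfer matrix symmetry*, SIGMA 3 (2007) 009; arXiv:math-ph/0606040.
8. P. Baseilhac, A. M. Gainutdinov and G. Lemarthe, *Universal TT- and TQ-relations via centrally extended q-Onsager algebra*, arXiv:2511.15876.
9. L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. 1 (1990) 193.
10. D. Levy and P. Martin, *Hecke algebra solutions to the reflection equation*, J. Phys. A 27 (1994) L521.
11. T. Ito and P. Terwilliger, *Double affine Hecke algebras of rank 1 and the $\mathbb Z_3$-symmetric Askey–Wilson relations*, SIGMA 6 (2010) 065.
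12. V. Pasquier and H. Saleur, *Common structures between finite systems and conformal field theories through quantum groups*, Nucl. Phys. B 330 (1990) 523.
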